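\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[titletoc,title]{appendix}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}

\title{Non null controllability of the Grushin equation\\ by the residue theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

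\begin{abstract}
Koenig proved that the equation
$\partial_tf-\partial_x^2f-x^2\partial_y^2f=\mathbf 1_\omega u$ on
$(-1,1)\times\T$ is not null-controllable in any time if $\omega$ avoids a
horizontal band. We give a short and self-contained proof. We write one
explicit series of eigenfunctions as a contour integral, which shows that it is
bounded on $\omega$. The eigenfunctions are constructed, for complex
frequencies, by a Neumann series and Rouch\'e's theorem. The proof exhibits an
analytic initial state that cannot be steered to $0$ in any time, and the
method still works when $y$ ranges over a compact manifold of any dimension.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{The control problem}
Let $\T=\R/2\pi\Z$, let $\Omega=(-1,1)\times\T$, and let $\omega\subset\Omega$
be open. Given $f_0\in L^2(\Omega)$ and a control
$u\in L^2((0,T)\times\omega)$, consider the Grushin equation
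\begin{equation}\label{eq:grushin}
\begin{aligned}
(\partial_t-\partial_x^2-x^2\partial_y^2)f&=\mathbf 1_\omega u
  &&\text{in }(0,T)\times\Omega,\\
f&=0&&\text{on }(0,T)\times\partial\Omega,\\
f(0)&=f_0&&\text{in }\Omega.
\end{aligned}
\end{equation}
As usual, its solution $f\in C([0,T];L^2(\Omega))$ is given by Duhamel's
formula for the Friedrichs extension of $-\partial_x^2-x^2\partial_y^2$.

\begin{definition}
The state $f_0$ \emph{can be steered to $0$ in time $T$} if $f(T)=0$ for some
control $u$. The equation is \emph{null-controllable on $\omega$ in time $T$}
if this holds for every $f_0\in L^2(\Omega)$.
\end{definition}

Our purpose is to give a simple proof of the main theorem of \cite{K}.

\begin{theorem}[Koenig]\label{th:main}
Suppose that $\omega=(-1,1)\times(\T\setminus[a,b])$, where the segment
$[a,b]\subset\T$ has positive length. There is no $T>0$ for which
\eqref{eq:grushin} is null-controllable on $\omega$ in time $T$.
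\end{theorem}

The equation is invariant under translations in $y$, and shrinking $[a,b]$
enlarges $\omega$. We may therefore assume that $[a,b]=[-\delta,\delta]$ with
$0<\delta<\pi$. Theorem~\ref{th:main} then follows from a more precise
statement.

\begin{theorem}\label{th:explicit}
Let $0<\delta<\pi$, $\omega=(-1,1)\times(\delta,2\pi-\delta)$ and $\alpha>0$.
The initial state
\[
f_0(x,y)=(1-x^2)\sum_{k\geq1}e^{-\alpha k}\cos(ky)
\]
cannot be steered to $0$ in any time $T>0$.
\end{theorem}

This also contains the result of \cite[Section~5]{K} on regular initial states,
now with a state that is explicit and independent of $T$. The rectangle
$(-1,1)\times(0,1)$ and the higher-dimensional equation are treated in
Appendix~\ref{sec:manifold}.

\subsection{Bibliographical comments}
Beauchard, Cannarsa and Guglielmi \cite{BCG} showed that control from a vertical
band away from $\{x=0\}$ requires a positive minimal time. Beauchard, Miller
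and Morancey \cite{BMM} computed this time for two symmetric bands. A recent
account of the subject can be found in \cite{V2}.

Koenig's proof of Theorem~\ref{th:main} has three parts. Observability is
turned into an inequality on complex polynomials, which Runge's theorem
contradicts. This reduction needs a bound for the multipliers
$\sum a_nz^n\mapsto\sum\gamma(n)a_nz^n$ on star-shaped domains, obtained from a
class of holomorphic symbols and Poisson's summation formula. Finally, the
hypotheses of that bound are verified by an analysis of
$-\partial_x^2+\nu^2x^2$ for complex $\nu$, based on integral representations,
stationary phase, Newton's method and Agmon estimates.

Later work extends this scheme to other control regions (Duprez and Koenig
\cite{DK}), to other coefficients (Dard\'e, Koenig and Royer \cite{DKR}) and to
surfaces (Vanlaere \cite{V1}). All the proofs of Theorem~\ref{th:main} that we
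know go through the polynomial inequality and the multiplier bound. Lissy
\cite{Li} treats the equation on $\R^2$ with prolate spheroidal wave functions;
there is then no boundary, and the Fourier components are exact harmonic
oscillators. For the half-heat equation, which is the model problem of
\cite{K}, Hartmann and Koenig \cite{HK} study which states can be steered to
$0$.

We keep two ideas from \cite{K}: to combine eigenfunctions that are close to
$e^{-nx^2/2}e^{iny}$, and to continue them holomorphically in $n$ to a wide
sector. Our Proposition~\ref{th:spectral} is a version of the spectral results
of \cite[Section~4]{K}, proved here by standard tools for ordinary differential
equations. Summing a series by residues, with a convergence factor, is a
classical method of Lindel\"of \cite{Lin}, whose work is cited in \cite{K} in
connection with the multiplier bound. Our contribution is to apply this method
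directly to the series of eigenfunctions, and to obtain the eigenfunctions by
an elementary argument. The polynomial inequality, Runge's theorem and the
multiplier bound are then no longer needed, and no result of the papers above
is used.

\subsection{Outline of the proof and plan of the article}
We start from the identity that underlies the moment method \cite{FR}. Let
$\Phi\in H^1_0(\Omega)$ satisfy
$-(\partial_x^2+x^2\partial_y^2)\Phi=\lambda\Phi$. Testing \eqref{eq:grushin}
against $\Phi$ gives
$\frac{d}{dt}\big(e^{\lambda t}\int_\Omega f\Phi\big)
=e^{\lambda t}\int_\omega u\Phi$. Hence, if $f(T)=0$,
\begin{equation}\label{eq:moment}
\int_\Omega f_0\,\Phi\,dx\,dy
=-\int_0^T\!\!\int_\omega u\,e^{\lambda t}\,\Phi\,dx\,dy\,dt.
\end{equation}
We shall form linear combinations of these identities whose left-hand sides
tend to infinity while their right-hand sides stay bounded.

Section~\ref{sec:model} bounds certain Fourier series away from $y=0$.
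Section~\ref{sec:proof} deduces Theorem~\ref{th:explicit}, using eigenfunctions
that are constructed in Section~\ref{sec:spectral}. These two sections contain
the whole proof.

\section{Proof of the lack of null controllability}
\subsection{A model series}\label{sec:model}
For $A>0$, the series $\sum e^{An}e^{iny}$ is a geometric series evaluated
outside its disk of convergence. Since $1/(1-z)$ is singular only at $z=1$, a
suitable summation method should give bounded sums as long as $y$ stays away
from $2\pi\Z$. The next lemma shows this for any coefficients that are the
values of a holomorphic function with the same growth in a wide enough sector.

For $m>0$ and an integer $N\geq1$, set
\[
S_{m,N}=\{\nu\in\C:\ \Re\nu>N,\ |\Im\nu|<m\Re\nu\}.
\]
For each $m$ we fix $p>1$ such that $p\arctan m<\pi/2$. With the principal
branch of $\nu^p$ and $c_0=\cos(p\arctan m)>0$, we have
\begin{equation}\label{eq:factor}
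|e^{-\eps\nu^p}|\leq e^{-c_0\eps|\nu|^p}\leq1
\qquad(\nu\in S_{m,N},\ \eps>0).
\end{equation}

\begin{lemma}\label{th:sum}
Let $0<\delta<\pi$, $A\geq0$, $m>A/\delta$ and $N\geq1$. There exists $C>0$
such that, if $F$ is holomorphic on $S_{m,N}$ and
$|F(\nu)|\leq Me^{A\Re\nu}$ there, then
\[
\Big|\sum_{n>N}F(n)\,e^{-\eps n^p}e^{iny}\Big|\leq CM
\qquad\text{for all $\eps>0$ and $y\in[\delta,2\pi-\delta]$.}
\]
\end{lemma}

\begin{proof}
Let $\Gamma\subset S_{m,N}$ consist of the two half-lines
$\nu=N+\frac12+s\pm ims$, $s\geq0$, oriented downwards
(Figure~\ref{fig:contour}). The function
\[
k_y(\nu)=\frac{e^{i\nu y}}{e^{2i\pi\nu}-1}
=\frac{e^{i\nu(y-\pi)}}{2i\sin\pi\nu}
\]
has a simple pole at each integer $n$, with residue $e^{iny}/(2i\pi)$. On any
set at positive distance from $\Z$ we have
$|\sin\pi\nu|\geq ce^{\pi|\Im\nu|}$ for some $c>0$. Since
$|y-\pi|\leq\pi-\delta$, it follows that
\begin{equation}\label{eq:kernel}
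|k_y(\nu)|\leq C_1e^{-\delta|\Im\nu|}
\end{equation}
on $\Gamma$ and on all the lines $\Re\nu=R$ with $R\in\frac12+\Z$, where $C_1$
depends only on $m$.

Apply the residue theorem to $F(\nu)e^{-\eps\nu^p}k_y(\nu)$ in the triangle
bounded by $\Gamma$ and such a line. By \eqref{eq:factor} and
\eqref{eq:kernel}, the vertical side contributes $O(Re^{AR-c_0\eps R^p})$,
which tends to $0$ as $R\to+\infty$. Therefore
\[
\sum_{n>N}F(n)\,e^{-\eps n^p}e^{iny}
=\int_\Gamma F(\nu)\,e^{-\eps\nu^p}k_y(\nu)\,d\nu.
\]
By the same two estimates, the integrand is at most
$C_1Me^{A(N+1/2)}e^{-(m\delta-A)s}$ in modulus. This bound is integrable in $s$
and does not depend on $\eps$ or $y$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.65]
\fill[yellow!40] (2.5,0) -- (7.5,3) -- (7.5,-3) -- cycle;
\draw[->] (-0.5,0) -- (9.3,0);
\draw[->] (0,-3.4) -- (0,3.4);
\draw[thick,blue] (8.5,3.6) -- (2.5,0) -- (8.5,-3.6);
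\draw[thick,blue,->] (5.5,1.8) -- (5,1.5);
\draw[thick,blue,->] (4.5,-1.2) -- (5,-1.5);
\draw[dashed] (7.5,3) -- (7.5,-3);
\foreach \n in {1,...,8} \fill (\n,0) circle[radius=2.5pt];
\node[below] at (2,0) {$N$};
\node[blue,above left] at (5,1.5) {$\Gamma$};
\node[right] at (7.5,1.5) {$\Re\nu=R$};
\end{tikzpicture}
\caption{The contour $\Gamma$. Its slope $m$ is large enough for the decay
$e^{-\delta|\Im\nu|}$ of $k_y$ to beat the growth $e^{A\Re\nu}$ of $F$.}
\label{fig:contour}
\end{figure}

\subsection{The case of the Grushin equation}\label{sec:proof}
We need the following proposition, which is proved in
Section~\ref{sec:spectral}.

\begin{prop}\label{th:spectral}
For every $m>0$ there is an integer $N\geq1$ with the following property. For
$\nu\in S_{m,N}$ there exist $\lambda_\nu\in\C$ and $v_\nu\in C^2([-1,1])$ such
that $\lambda_\nu$ and each $v_\nu(x)$ are holomorphic in $\nu$, and
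\begin{gather}
-v_\nu''+\nu^2x^2v_\nu=\lambda_\nu v_\nu,\qquad v_\nu(\pm1)=0,
\label{eq:eigen}\\
|\lambda_\nu-\nu|\leq1,\qquad
\sup_{|x|\leq1}\big|v_\nu(x)-e^{-\nu x^2/2}\big|\leq e^{-\Re\nu/4}.
\label{eq:bounds}
\end{gather}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{th:explicit}]
Suppose that $u$ steers $f_0$ to $0$ in time $T$. Let $A=\alpha+T$, choose
$m>A/\delta$, and take $N$, $\lambda_\nu$, $v_\nu$ from
Proposition~\ref{th:spectral}. For $\eps>0$, define
\[
g_\eps(t,x,y)=\sum_{n>N}e^{\alpha n-\eps n^p}\,e^{\lambda_nt}\,v_n(x)\,e^{iny}.
\]
For $0\leq t\leq T$ and $|x|\leq1$, the function
$F(\nu)=e^{\alpha\nu+\lambda_\nu t}v_\nu(x)$ is holomorphic on $S_{m,N}$, and
\eqref{eq:bounds} gives $|F(\nu)|\leq2e^Te^{A\Re\nu}$. So the series converges
uniformly for each $\eps$, and by Lemma~\ref{th:sum}
\begin{equation}\label{eq:bounded}
\sup_{\eps>0}\|g_\eps\|_{L^\infty((0,T)\times\omega)}<+\infty.
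\end{equation}

By \eqref{eq:eigen}, identity \eqref{eq:moment} applies to
$\Phi=v_n(x)e^{iny}$ and $\lambda=\lambda_n$. Its left-hand side equals
$\pi e^{-\alpha n}\beta_n$, where by \eqref{eq:bounds}
\begin{equation}\label{eq:beta}
\beta_\nu:=\int_{-1}^1(1-x^2)\,v_\nu(x)\,dx\sim\sqrt{2\pi/\nu}
\qquad\text{as $\nu\to+\infty$ in $\R$.}
\end{equation}
Multiplying \eqref{eq:moment} by $e^{\alpha n-\eps n^p}$ and summing over
$n>N$, we get
\[
\pi\sum_{n>N}e^{-\eps n^p}\beta_n
=-\int_0^T\!\!\int_\omega u\,g_\eps\,dx\,dy\,dt.
\]
Let $\eps\to0$. The right-hand side stays bounded by \eqref{eq:bounded}. The
real part of the left-hand side tends to $+\infty$ by monotone convergence,
because $\Re\beta_n\geq n^{-1/2}$ for all large $n$. This is a contradiction.
\end{proof}

\begin{remark}
The functions $g_\eps(T-t,x,y)$ solve \eqref{eq:grushin} with $u=0$ and are
uniformly bounded on $(0,T)\times\omega$. Their $L^2(\Omega)$ norms at time $T$
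tend to infinity, since $|\int_\Omega f_0\,g_\eps(0)|$ does. They are thus
explicit counterexamples to the observability inequality.
\end{remark}

\section{Spectral analysis at complex frequencies}\label{sec:spectral}
We now prove Proposition~\ref{th:spectral}. We solve the differential equation
with $\lambda=\nu+\rho$ as a power series in $\rho$, estimate its linear term at
$x=1$, and then choose $\rho$ so that the boundary condition holds. Throughout,
$\xi=\Re\nu>0$ and $\|\cdot\|$ is the supremum norm on $[-1,1]$.

\begin{proof}[Proof of Proposition~\ref{th:spectral}]
\emph{Solution of the differential equation.}
For $h\in C([-1,1])$, let
\[
K_\nu h(x)=\int_0^xe^{\nu(s^2-x^2)}\int_0^sh(r)\,dr\,ds.
\]
The exponential has modulus at most $1$, so $\|K_\nu h\|\leq\frac12\|h\|$.
Moreover, $K_\nu$ maps even functions to even functions. Let
$G_\nu(x)=e^{-\nu x^2}$ and, for $|\rho|\leq1$,
\[
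q=q_{\rho,\nu}=\sum_{k\geq0}(-\rho)^kK_\nu^kG_\nu.
\]
The $k$-th term has norm at most $(|\rho|/2)^k$. Hence $q$ is even, $q(x)$ is
holomorphic in $(\rho,\nu)$ for $|\rho|<1$ and $\Re\nu>0$, and
\begin{equation}\label{eq:neumann}
\|q-G_\nu\|\leq|\rho|,\qquad\|q-G_\nu+\rho K_\nu G_\nu\|\leq|\rho|^2.
\end{equation}
Differentiating $q=G_\nu-\rho K_\nu q$ gives $q'+2\nu xq=-\rho\int_0^xq$. So
$q$ is $C^2$ and $q''+2\nu xq'+(2\nu+\rho)q=0$. For $v=e^{\nu x^2/2}q$, this
reads
\begin{equation}\label{eq:ode}
-v''+\nu^2x^2v=(\nu+\rho)v.
\end{equation}

\medskip\noindent\emph{The linear term.}
Set
\[
I(\nu)=K_\nu G_\nu(1)=\int_0^1\!\!\int_0^se^{-\nu(1-s^2+r^2)}\,dr\,ds.
\]
Write $\nu=\xi\zeta$, where $\Re\zeta=1$ and $|\Im\zeta|\leq m$. The
substitution $s=1-\sigma/\xi$, $r=\eta/\sqrt\xi$ gives
\[
\xi^{3/2}I(\nu)=\int_0^\xi\!\int_0^{\sqrt\xi\,(1-\sigma/\xi)}
e^{-\zeta(2\sigma-\sigma^2/\xi+\eta^2)}\,d\eta\,d\sigma.
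\]
The integrand, extended by zero to $(0,+\infty)^2$, is dominated by
$e^{-\sigma-\eta^2}$. As $\xi\to+\infty$, it tends to
$e^{-\zeta(2\sigma+\eta^2)}$ at each point $(\sigma,\eta)$, uniformly in
$\zeta$. By dominated convergence,
\begin{equation}\label{eq:I}
\xi^{3/2}I(\nu)\longrightarrow
\int_0^\infty\!\!\int_0^\infty e^{-\zeta(2\sigma+\eta^2)}\,d\eta\,d\sigma
=\frac{\sqrt\pi}{4\zeta^{3/2}}
\qquad\text{uniformly in }\zeta.
\end{equation}
Thus $|I(\nu)|\geq c\,\xi^{-3/2}$ on $S_{m,N}$ for all large $N$, with $c>0$
depending only on $m$.

\medskip\noindent\emph{The boundary condition.}
If $N$ is large enough and $\nu\in S_{m,N}$, then on the circle
$|\rho|=e^{-3\xi/4}$ the second bound in \eqref{eq:neumann} gives
\[
|q_{\rho,\nu}(1)+\rho I(\nu)|\leq e^{-\xi}+e^{-3\xi/2}
<c\,\xi^{-3/2}e^{-3\xi/4}\leq|\rho I(\nu)|.
\]
By Rouch\'e's theorem, $\rho\mapsto q_{\rho,\nu}(1)$ has exactly one zero
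$\rho(\nu)$ in the open disk $|\rho|<e^{-3\xi/4}$, and this zero is simple. By
the implicit function theorem and uniqueness in the disk, $\rho(\nu)$ is
holomorphic in $\nu$. Set
\[
\lambda_\nu=\nu+\rho(\nu),\qquad v_\nu(x)=e^{\nu x^2/2}q_{\rho(\nu),\nu}(x).
\]
Both are holomorphic in $\nu$. Since $v_\nu$ is even and vanishes at $1$,
\eqref{eq:ode} gives \eqref{eq:eigen}. Finally $|\rho(\nu)|\leq1$, and the
first bound in \eqref{eq:neumann} gives
\[
\big|v_\nu(x)-e^{-\nu x^2/2}\big|\leq e^{\xi/2}|\rho(\nu)|\leq e^{-\xi/4}.
\qedhere
\]
\end{proof}

\begin{remark}
At $\rho=\rho(\nu)$, the second bound in \eqref{eq:neumann} gives
$|e^{-\nu}-\rho(\nu)I(\nu)|\leq e^{-3\xi/2}$. With \eqref{eq:I}, we recover the
equivalent $\lambda_\nu-\nu\sim4\pi^{-1/2}\nu^{3/2}e^{-\nu}$ found in \cite{K}.
It is not needed above.
\end{remark}

\section{Conclusion and open problems}
The reason why no time is long enough can be read on the contour. A longer time
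$T$ only increases the growth rate $A$, and this is compensated by opening the
sector further. The eigenfunctions exist in sectors of every opening less than
$\pi$, so this is always possible.

Section~\ref{sec:spectral} uses the exact form of the coefficient $x^2$, and we
have not tried to recover the results of \cite{DKR} for general coefficients.
Also, Theorem~\ref{th:explicit} concerns particular analytic states. For the
half-heat equation, no nonzero analytic state can be steered to $0$ \cite{HK};
we do not know whether the same holds for \eqref{eq:grushin}.

\begin{appendices}
\section{The rectangle and higher dimensions}\label{sec:manifold}
This appendix is not used in the proof of Theorem~\ref{th:main}. Let $Y$ be a
compact connected Riemannian manifold of dimension at least $1$, possibly with
boundary. We consider
\begin{equation}\label{eq:manifold}
(\partial_t-\partial_x^2-x^2\Delta_y)f=\mathbf 1_\omega u
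\qquad\text{in }(0,T)\times(-1,1)\times Y,
\end{equation}
with Dirichlet boundary conditions.

\begin{theorem}\label{th:manifold}
Let $\omega=(-1,1)\times\omega_y$, where $\omega_y\subset Y$ is open and not
dense. There is no $T>0$ for which \eqref{eq:manifold} is null-controllable on
$\omega$ in time $T$.
\end{theorem}

The case $Y=[0,1]$ is the result of \cite[Appendix~C]{K}. The case $Y=\T^d$
answers, for non-dense $\omega_y$, a question from \cite[Section~5]{K}; we have
not found it in the literature. In the proof, the kernel $k_y$ is replaced by
the resolvent of the Laplacian, and \eqref{eq:kernel} by the classical weighted
estimate of Combes and Thomas \cite{CT} and Agmon \cite{A}.

\begin{proof}
Choose a ball $B$ in the interior of $Y$ and $\delta>0$ such that
$\dist(B,\omega_y)\geq\delta$. Let $h\in L^2(Y)\setminus H^1(Y)$ be real and
vanish outside $B$. Let $L=-\Delta_y$, and let $(\phi_j)$ be a real orthonormal
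basis with $L\phi_j=\nu_j^2\phi_j$ and $\nu_j\geq0$. Then $h=\sum h_j\phi_j$
with $\sum\nu_j^2h_j^2=+\infty$. Suppose that $u$ steers $f_0=(1-x^2)h(y)$ to
$0$ in time $T$.

Choose $m\geq2$ with $m\delta/2>T+1$, and take $N$ from
Proposition~\ref{th:spectral}. Fix $N'>N$ distinct from all the $\nu_j$. Let
$\Gamma$ consist of the half-lines $\nu=N'+s\pm ims$, $s\geq0$, oriented
downwards. For $0\leq t\leq T$ and $|x|\leq1$, put
$F_\eps(\nu)=e^{\nu-\eps\nu^p}e^{\lambda_\nu t}v_\nu(x)$ and
\begin{equation}\label{eq:resolvent}
g_\eps(t,x,\cdot):=\sum_{\nu_j>N'}F_\eps(\nu_j)h_j\phi_j
=\frac1{2i\pi}\int_\Gamma F_\eps(\nu)\,2\nu(\nu^2-L)^{-1}h\,d\nu.
\end{equation}
To justify the last equality, note that on $\Gamma$ we have
$|\nu+\nu_j|\geq|\nu|$, while $|\nu-\nu_j|$ is bounded below uniformly in $\nu$
and $j$. So $2\nu(\nu^2-L)^{-1}$ is uniformly bounded on $\Gamma$, and by
\eqref{eq:factor} the integral converges in $L^2(Y)$. Its coefficient on each
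$\phi_j$ is then given by the residue theorem.

For $\nu\in\Gamma$, set
\[
w=(L-\nu^2)^{-1}h,\qquad\kappa=\tfrac12|\Im\nu|,\qquad
\psi=\min(\delta,\dist(\cdot,B)),\qquad W=e^{\kappa\psi}w.
\]
Test $(L-\nu^2)w=h$ against $e^{2\kappa\psi}\overline w$ and take the real
part. Since $\psi=0$ on $B$,
\[
\int_Y|\nabla W|^2
+\int_Y\big((\Im\nu)^2-(\Re\nu)^2-\kappa^2|\nabla\psi|^2\big)|W|^2
=\Re\int_Yh\overline W.
\]
As $|\nabla\psi|\leq1$ and $m\geq2$, the bracket is at least $3s^2-(N'+s)^2$,
which exceeds $1$ for large $s$. For such $s$ we obtain
$\|W\|_{L^2(Y)}\leq\|h\|_{L^2(Y)}$. Since $\psi=\delta$ on $\omega_y$, this
gives
\[
\|w\|_{L^2(\omega_y)}\leq e^{-m\delta s/2}\|h\|_{L^2(Y)}.
\]
On the remaining bounded part of $\Gamma$ we use the uniform bound on the
resolvent. Since $|F_\eps(\nu)|\leq2e^Te^{(T+1)\Re\nu}$ and $m\delta/2>T+1$,
formula \eqref{eq:resolvent} shows that $g_\eps$ is bounded in
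$L^2((0,T)\times\omega)$, uniformly in $\eps$.

Identity \eqref{eq:moment} holds for \eqref{eq:manifold} with
$\Phi=v_{\nu_j}(x)\phi_j(y)$ and $\lambda=\lambda_{\nu_j}$, and its left-hand
side is $h_j\beta_{\nu_j}$. Multiply it by $e^{\nu_j-\eps\nu_j^p}h_j$ and sum.
The series defining $g_\eps$ converges in $L^2$, so
\[
\sum_{\nu_j>N'}e^{\nu_j-\eps\nu_j^p}\beta_{\nu_j}h_j^2
=-\int_0^T\!\!\int_\omega u\,g_\eps.
\]
The right-hand side is bounded as $\eps\to0$. By \eqref{eq:beta},
$e^\nu\Re\beta_\nu\geq\nu^2$ for large real $\nu$, so the real part of the
left-hand side tends to $+\infty$. This is a contradiction.
\end{proof}
\end{appendices}

\end{document}
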